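\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\alph*)},leftmargin=*}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Classical-quantum Markov semigroups]{On the structure of classical-quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

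\begin{abstract}
We determine the general form of the Markovian dynamics of a classical system coupled to a quantum system with finitely many levels. Every completely positive Feller semigroup on $C_0(E,M_n)$ is a Feynman-Kac semigroup over a classical Markov process on $E$, with no assumption on its generator. If the classical trajectories are continuous, then all initial quantum states give them equivalent laws.
\end{abstract}

\maketitle

\section{Introduction}

Courr\`ege \cite{courrege} showed that the generator of a Feller semigroup on $\RR^d$ is the sum of a diffusion operator and a jump operator, provided that its domain contains the test functions. For a quantum system with $n$ levels the corresponding classification is due to Gorini, Kossakowski and Sudarshan \cite{gks} and to Lindblad \cite{lindblad}.

A system with a classical part and a quantum part has the observable algebra $C_0(E,M_n)$, and its Markovian dynamics is a semigroup of completely positive maps on this algebra. Such \emph{hybrid} semigroups describe continuous measurement and feedback. They have also been proposed as models for classical gravity coupled to quantum matter \cite{ossw2}. The problem of finding their general form has been studied under various additional hypotheses. Jump dynamics with bounded rates appear in \cite{davies,blanchard,olkiewicz}. Holevo \cite{holevo} proved a L\'evy-Khinchin formula in the translation invariant case, see also \cite{maassen}, and Barchielli, Holevo and Lupieri \cite{bhl} extended it to Lie groups. Barchielli and Werner \cite{bw} classified the quasi-free semigroups. Oppenheim, Sparaciari, \v{S}oda and Weller-Davies \cite{ossw1} expanded the master equation in the moments of the classical increments and found two classes of dynamics, one continuous and one with jumps; see also Di\'osi \cite{diosi}.

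These classifications rely on an invariance property or on the existence of transition rates. A general hybrid semigroup need not have rates, see Subsection \ref{ex-local}, and its classical state space need not have a differentiable structure. There is, however, a standard construction which makes sense on every state space. One takes a classical Markov process and attaches to each piece of its trajectory a completely positive map, in a multiplicative way \cite{pinsky,bh,barchielli}. To our knowledge it has not been known whether every hybrid semigroup arises like this. The classical component of the dynamics is not itself Markovian, so the classical process has to be found.

In this paper we prove that it always exists, see Theorem \ref{thm-fk}. Thus the quantum system can act on the classical one only by an absolutely continuous change of the law of one Markov process. We also prove a form of the division into two classes that needs no generator. The quantum state can undergo a non-invertible collapse only at a jump of the classical variable. If there are no jumps, then the laws of the classical trajectory for different quantum states are all equivalent, see Theorem \ref{thm-jump}. When test functions do belong to the domain, we give the generator, see Theorem \ref{thm-gen}.

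Our proof starts from the quantum operation conditioned on the classical trajectory. It is multiplicative only up to a scalar $2$-cocycle, and the task is to trivialize this cocycle. The determinant does so for as long as the operation is invertible. We then show that invertibility is lost only at isolated, totally inaccessible times, at which the classical process can be restarted. Determinants of quantum channels were used by Wolf and Cirac \cite{wolf} to study divisibility. The restarting is the piecing out of Ikeda, Nagasawa and Watanabe \cite{inw}, and our regularity arguments are adapted from those for Feller processes \cite{bg}.

Section \ref{sec-prelim} contains the definitions and the construction of the laws on path space. The main results are proved in Section \ref{sec-det}. Section \ref{sec-gen} treats generators, and Section \ref{sec-ex} gives examples. In terms of the properties defined in Subsection \ref{sec-prop}, we have
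\begin{equation}\label{diagram}
{\rm (CT)}\Longrightarrow{\rm (EQ)}\Longrightarrow{\rm (FK)},
\end{equation}
the last property always holds, and neither arrow can be reversed.

The quantum system is finite-dimensional throughout. We do not know whether Theorem \ref{thm-fk} holds with the compact operators in place of $M_n$, and we do not claim that the classical process is again a Feller process.

\section{Hybrid semigroups, path kernels, Markov families, etc.}\label{sec-prelim}

Let $E$ be a second countable locally compact Hausdorff space, let $M=M_n(\mathbb C)$ with $n\ge2$, and put $A=C_0(E,M)$. We write $\tr$ for the normalized trace. A \emph{state} is a matrix $\rho\ge0$ with $\tr\rho=1$, so that $\rho\le n$.

\begin{definition}
A \emph{hybrid semigroup} is a strongly continuous semigroup $(T_t)_{t\ge0}$ of completely positive contractions on $A$.
\end{definition}

Let $\cP$ be the cone of completely positive maps on $M$. We write composition as a product, and we call such a map \emph{invertible} if it is bijective. Fix a basis $V_0=1,V_1,\dots,V_N$ of $M$ which is orthonormal for $\tr(a^*b)$. Every linear map $Z$ on $M$ has a unique expansion
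\[
Z(a)=\sum_{\alpha,\beta=0}^N z_{\alpha\beta}V_\alpha^*aV_\beta ,
\]
and $Z\in\cP$ if and only if the matrix $(z_{\alpha\beta})$ is positive semidefinite. We put
\[
m(Z)=\tr Z(1)=\sum_\alpha z_{\alpha\alpha},\qquad e(Z)=z_{00},\qquad \Delta(Z)=|\det Z|^{1/n^2},
\]
and $\cP_1=\{Z\in\cP:m(Z)=1\}$.

\begin{lemma}\label{lem-cone}\
\begin{enumerate}
\item $\Delta$ is multiplicative and positively homogeneous of degree one, and $\Delta\le m$ on $\cP$.
\item $\cP_1$ is compact, $0\le e\le1$ on $\cP_1$, and $e(Z)=1$ only for $Z=\id$. There is an $\eta>0$ such that $e(Z)\le1-\eta$ for all non-invertible $Z\in\cP_1\cup\{0\}$.
\item If $Z\in\cP$ is invertible, then $Z(1)$ is positive definite and $\tr Z(a)>0$ for all non-zero $a\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operator $a\mapsto V^*aV$ on the Hilbert-Schmidt space $M$ has Hilbert-Schmidt norm $n\tr(V^*V)$. By a Kraus decomposition, $Z\in\cP$ has Hilbert-Schmidt norm at most $n\,m(Z)$. Now compare the geometric and the quadratic mean of the $n^2$ singular values of $Z$.

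(b) This follows from the description of $\cP_1$ by positive matrices of trace one, together with compactness.

(c) If $Z(1)v=0$, then $Z(a)v=0$ for all $a$, and surjectivity gives $v=0$. If $a\ge0$ and $\tr Z(a)=0$, then $Z(a)=0$, so $a=0$.
\end{proof}

Let $D_t$ be the space of c\`adl\`ag paths $\omega\colon[0,t]\to E$, and call $|\omega|=t$ the length of such a path. Its range is relatively compact. We give $D_*=\bigsqcup_tD_t$ the Borel structure obtained by recording the length and the constant extension of a path. If $\omega'$ starts where $\omega$ ends, we write $\omega\oplus\omega'$ for the concatenation.

A \emph{path kernel} is a kernel $\mu(x,d\omega)$ from $E$ to $D_*$, with values in $[0,\infty)$ or in $\cP$, which is carried by the paths starting at $x$. The product of two path kernels is
\[
(\mu*\nu)(x,B)=\iint 1_B(\omega\oplus\omega')\,\mu(x,d\omega)\,\nu\big(\omega(|\omega|),d\omega'\big).
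\]
If $(\nu_t)$ is a jointly measurable family with $\nu_t$ carried by $D_t$, then $(\mu*\nu)_t$ denotes the same integral over $|\omega|\le t$, with $\nu_{t-|\omega|}$ in place of $\nu$. These products are associative. They preserve absolute continuity, which is always understood to hold for every starting point.

\begin{definition}
A \emph{Markov family} consists of scalar path kernels $p_t$, carried by $D_t$, such that
\[
p_{s+t}=p_s*p_t,\qquad p_t(x,D_t)\le1,\qquad \lim_{t\to0}p_t(x,D_t)=1 .
\]
\end{definition}

Thus $p_t(x,\cdot)$ is the law on $[0,t]$ of a c\`adl\`ag Markov process, on the event that it has not yet been killed.

Now fix a hybrid semigroup. By the Riesz theorem, $T_tF(x)=\int K_t(x,dy)(F(y))$ for a $\cP$-valued kernel $K_t$. Let $E_\partial=E\cup\{\partial\}$ be the one-point compactification, and extend $K_t$ by
\[
K_t(x,\{\partial\})(a)=\tr(a)\big(1-K_t(x,E)(1)\big),\qquad K_t(\partial,\{\partial\})(a)=\tr(a)1,\qquad K_t(\partial,E)=0 .
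\]
The extended kernels are unital and satisfy the Chapman-Kolmogorov equation. They define a strongly continuous extension of $T$ to the algebra $A^+$ of continuous functions $F\colon E_\partial\to M$ with $F(\partial)\in\mathbb C1$.

Let $\Omega$ be the space of c\`adl\`ag paths $X\colon[0,\infty)\to E_\partial$ which stay at $\partial$ from the time
\[
\zeta=\inf\{t:X_t=\partial\text{ or }X_{t-}=\partial\}
\]
on. Let $(\cF_t)$ be the natural filtration and $\theta_t$ the shift. For $0\le t_1<\dots<t_k$ consider the $\cP$-valued measure
\begin{equation}\label{eq-fdd}
K_{t_1}(x,dy_1)K_{t_2-t_1}(y_1,dy_2)\cdots K_{t_k-t_{k-1}}(y_{k-1},dy_k).
\end{equation}

\begin{proposition}\label{prop-paths}\
\begin{enumerate}
\item For $x\in E$ and a state $\rho$ there is a probability measure $P_{x,\rho}$ on $\Omega$ whose finite-dimensional distributions arise from \eqref{eq-fdd} by applying $Z\mapsto\tr(\rho Z(1))$. Put $Q_x=P_{x,1}$. Then $P_{x,\rho}\le nQ_x$, and the two measures are equivalent if $\rho$ is invertible.
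\item There are $\cP$-valued path kernels $I_t$, carried by $D_t$, whose finite-dimensional distributions with $t_k=t$ are the restrictions of \eqref{eq-fdd} to $E^k$. They satisfy $I_{s+t}=I_s*I_t$. Writing $\EE_x$ for the expectation under $Q_x$, we have
\[
I_t(x,B)=\EE_x\big[\hat Z_t;\,X_{[0,t]}\in B\big],
\]
where $\hat Z_t$ is $\cF_t$-measurable, does not depend on $x$, lies in $\cP_1$ for $t<\zeta$, and is zero for $t\ge\zeta$.
\item $Q_x$-almost surely, $(\hat Z_r)_{r\in\mathbb Q_+}$ has one-sided limits at every point of $[0,\zeta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first work on $E_\partial^{\mathbb Q_+}$, where $Q_x$ exists by Kolmogorov's theorem. For fixed $t$, formula \eqref{eq-fdd} with $t_k=t$ defines an additive $\cP$-valued function on the cylinder sets in $\cF_t$, whose image under $m$ is $Q_x$. It therefore extends to a measure on $\cF_t$ with a $\cP_1$-valued density $\hat Z_t$. For $s\le t$ and $F\in A^+$ we have
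\[
\EE_x\big[\hat Z_t(F(X_t))\,\big|\,\cF_s\big]=\hat Z_s\big(T_{t-s}F(X_s)\big).
\]
If $F=\lambda\int_0^\infty e^{-\lambda u}T_uG\,du$ with $\lambda>0$ and $G\ge0$, then $e^{-\lambda t}T_tF\le F$. Hence $e^{-\lambda t}\hat Z_t(F(X_t))$ is a bounded positive supermartingale for the matrix order. These $F$ span a dense subspace of the separable algebra $A^+$. So, outside one null set, $\hat Z_t(F(X_t))$ has one-sided limits along $\mathbb Q_+$ for all $F\in A^+$. Since $\tr\hat Z_t(f(X_t)1)=f(X_t)$ for $f\in C(E_\partial)$, the same is true of $X$.

Take $G=f1$ with $f\in C_0(E)$ strictly positive. Then $F$ vanishes at $\partial$ and is positive definite on $E$. A positive right-continuous supermartingale stays at zero once it or its left limit has vanished \cite[VI.17]{dm}. Applied to the regularized trace of our supermartingale, this shows that the right-continuous regularization of $X$ lies in $\Omega$. It has the required distributions at all real times, because
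\[
\tr T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_k-t_{k-1}}(f_k1))\big)(x),\qquad f_i\in C(E_\partial),
\]
is continuous in the $t_i$. This gives $Q_x$ on $\Omega$. The rest of (a) follows by comparing $\rho$ with multiples of $1$.

Now repeat the construction of $\hat Z_t$ on $\Omega$ for all real $t$, and replace it by zero on $\{t\ge\zeta\}$. The densities can be chosen measurably in $x$ \cite[V.58]{dm}, and hence independently of $x$, since $x=X_0$. The identity $I_{s+t}=I_s*I_t$ holds on cylinder sets, which proves (b). For (c) take $F=fa$, where $a\in M$ and $f\in C_c(E)$ equals one on the relevant part of the path.
\end{proof}

The measure $P_{x,\rho}$ is the law of the classical trajectory when the system starts in $(x,\rho)$. The kernel $I_t$ also records the operation performed on the quantum system.

\begin{question}
Is there a Markov family $(p_t)$ such that $I_t\ll p_t$ for all $t$?
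\end{question}

The laws $Q_x$ dominate the $I_t$, but they do not form a Markov family in general, see Subsection \ref{ex-meas}. Representations by a classical reference process, or by the corresponding stochastic equations, are known for
\begin{enumerate}[label=(\arabic*)]
\item jump dynamics with bounded rates \cite{davies,blanchard,olkiewicz},
\item translation invariant dynamics \cite{holevo,bh},
\item master equations of jump-diffusion type \cite{diosi,barchielli}.
\end{enumerate}

\subsection{The four properties: (FK), (EQ), (CT), and (SD)}\label{sec-prop}

\begin{description}
\item[FK] (\emph{Feynman-Kac}) There is a Markov family $(p_t)$ with $I_t\ll p_t$ for all $t$.
\item[EQ] (\emph{Equivalent laws}) Moreover, $(p_t)$ can be chosen so that, for all $x$, $\rho$ and $t$, the law of $X_{[0,t]}$ on $\{t<\zeta\}$ under $P_{x,\rho}$ is equivalent to $p_t(x,\cdot)$.
\item[CT] (\emph{Continuous trajectories}) For every $x$, the path $X$ is $Q_x$-almost surely continuous on $[0,\zeta)$.
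\item[SD] (\emph{Smooth domain}) $E=\RR^d$, and the domain of the generator contains $C_c^\infty(\RR^d,M)$.
\end{description}

\section{The conditional operation and its determinant}\label{sec-det}

Let $Z_t$ be the limit of $\hat Z_r$ as $r\in\mathbb Q_+$ decreases to $t$, if $t<\zeta$ and the limit exists, and put $Z_t=0$ otherwise. This is a jointly measurable function of $t$ and the path. For $t<\zeta$ define the state $\rho_t$ by $\tr(\rho_ta)=\tr Z_t(a)$. Stopping times refer to the usual augmentation $(\cG_t)$ of $(\cF_t)$ under $Q_x$, and ``almost surely'' refers to $Q_x$. When a time $s$ is fixed, a prime denotes composition with $\theta_s$.

\begin{lemma}\label{lem-markov}\
\begin{enumerate}
\item $\EE_y[1-e(\hat Z_h)]\to0$ as $h\to0$, uniformly for $y$ in compact sets.
\item Almost surely $Z$ is right-continuous and has left limits on $(0,\zeta)$. For each $t$ we have $Z_t=\hat Z_t$ almost surely.
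\item Let $\sigma$ be a stopping time. On $\{\sigma<\zeta\}$, the conditional law of $\theta_\sigma$ given $\cG_\sigma$ is $P_{X_\sigma,\rho_\sigma}$, and the restriction of $P_{x,\rho}$ to $\cG_\sigma$ has the density $\tr(\rho Z_\sigma(1))$ with respect to $Q_x$.
\item For each $s$, almost surely on $\{s<\zeta\}$,
\begin{equation}\label{eq-proj}
Z_sZ'_t=m(Z_sZ'_t)\,Z_{s+t}\qquad\text{for all }t\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\in C_c(E)$ satisfy $0\le f\le1$ and $f=1$ on a compact set $C$. Then
\[
\EE_y[e(\hat Z_h)]=e\big(K_h(y,E)\big)\ge e\big(a\mapsto T_h(fa)(y)\big).
\]
By strong continuity the right side tends to $e(\id)=1$, uniformly on $C$. This proves (a). By Lemma \ref{lem-cone}(b) it follows that $\hat Z_h\to\id$ in $Q_y$-probability.

For deterministic times, with $\hat Z$ and $\cF$ in place of $Z$ and $\cG$, statement (c) is read off from \eqref{eq-fdd}. The identity $I_{s+t}=I_s*I_t$ shows that, with respect to $Q_x(d\omega)Q_{\omega(s)}(d\omega')$, the measure $I_{s+t}(x,\cdot)$ has the density $\hat Z_s(\omega)\hat Z_t(\omega')$. Applying $m$ gives the density of $Q_x$ on $\{s+t<\zeta\}$. Hence \eqref{eq-proj} holds for $\hat Z$ and each fixed $t$.

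The conditional law of $\theta_s$ is at most $nQ_{X_s}$. So \eqref{eq-proj} gives $\hat Z_{s+h}\to\hat Z_s$ in probability as $h\to0$. With Proposition \ref{prop-paths}(c) this proves (b), and (d) follows by right-continuity.

For (c), approximate $\sigma$ strictly from above by dyadic stopping times. If $H$ is a finite product of functions $f_i(X_{t_i})$ with $f_i\in C(E_\partial)$, then its $P_{y,\rho}$-expectation is $\tr(\rho G(y))$ for some $G\in A^+$. Both assertions therefore pass to the limit, because $X$ and $Z$ are right-continuous and $Z$ is bounded.
\end{proof}

The scalar $m(Z_sZ_t')$ in \eqref{eq-proj} is the $2$-cocycle mentioned in the introduction. We shall use the following consequence of (c), which we call the \emph{Markov property}. Let $\sigma$ be a stopping time for $(\cF_{t+})$. Given $\cF_s$, on $\{s<\zeta\}$, the law of the shifted path has the density
\begin{equation}\label{eq-dens}
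\tr\big(\rho_sZ'_{\sigma'}(1)\big)=m(Z_sZ'_{\sigma'})
\end{equation}
with respect to $Q_{X_s}$, on the events up to time $\sigma$ that are contained in $\{\sigma<\zeta\}$.

\begin{proposition}\label{prop-q}
The kernels
\[
q_t(x,B)=\EE_x\big[\Delta(Z_t);\,X_{[0,t]}\in B\big]
\]
form a Markov family, and $\Delta(Z_t)$ is a supermartingale.
\end{proposition}
\begin{proof}
By \eqref{eq-proj} we have $m(Z_sZ'_t)\Delta(Z_{s+t})=\Delta(Z_s)\Delta(Z'_t)$. The first factor is the density \eqref{eq-dens}, so
\[
\EE_x\big[\Delta(Z_{s+t});\,X'_{[0,t]}\in B\,\big|\,\cF_s\big]=\Delta(Z_s)\,q_t(X_s,B).
\]
This gives $q_{s+t}=q_s*q_t$. Since $\Delta(Z_t)\le1$, it also gives the supermartingale property. Finally $q_t(x,D_t)\to1$ as $t\to0$, because $Z_t\to\id$.
\end{proof}

\begin{definition}
The \emph{collapse time} is $\tau=\inf\{r\in\mathbb Q_+:\Delta(\hat Z_r)=0\}$.
\end{definition}

It is a stopping time for $(\cF_{t+})$, and $0<\tau\le\zeta$ almost surely. By \cite[VI.17]{dm}, the supermartingale $\Delta(Z_t)$ is almost surely bounded away from zero on compact subintervals of $[0,\tau)$, and it vanishes for $t\ge\tau$. It follows from \eqref{eq-proj} that $\tau=s+\tau'$ almost surely on $\{s<\tau\}$.

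\begin{lemma}\label{lem-tau}\
\begin{enumerate}
\item For compact $C\subseteq E$, the number $\varepsilon_C(h)=\sup_{y\in C}Q_y(\tau\le h)$ tends to zero as $h\to0$.
\item For any stopping times $\sigma_k$, the event $\{\tau<\zeta,\ \sigma_k<\tau\text{ for all }k,\ \sigma_k\to\tau\}$ is null.
\item Almost surely on $\{\tau<\zeta\}$, the map $Z_{\tau-}$ is invertible and
\[
W=\Delta(Z_{\tau-})\,m\big(Z_{\tau-}^{-1}Z_\tau\big)>0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{lem-cone}(b) we have $Q_y(\tau\le h)\le\eta^{-1}\EE_y[1-e(Z_h)]$. Now use Lemma \ref{lem-markov}(a).

(b) If a stopping time $\sigma$ takes countably many values, then $\tau=\sigma+\tau\circ\theta_\sigma$ on $\{\sigma<\tau\}$. Therefore
\[
Q_x(\sigma<\tau\le\sigma+h,\ X_\sigma\in C)\le n\,\varepsilon_C(h).
\]
By approximation from above, the bound holds for every stopping time if $C$ is replaced on the left by its interior $C^\circ$. Consider the part of the event in (b) on which $X_{[0,\tau]}$ stays in $C^\circ$. There we have $\sigma_k<\tau\le\sigma_k+h$ for all large $k$. By Fatou's lemma this part has probability at most $n\,\varepsilon_C(h)$ for every $h>0$, so it is null. Let $C$ exhaust $E$.

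(c) Put $\sigma_k=\inf\{t:\Delta(Z_t)<1/k\}$. If $\tau<\zeta$ and $\Delta(Z_{\tau-})=0$, then $\sigma_k<\tau$ and $\sigma_k\to\tau$. By (b) this has probability zero. For rational $s<\tau$, equation \eqref{eq-proj} shows that $Z_s^{-1}Z_\tau\in\cP$. So $Z_{\tau-}^{-1}Z_\tau$ is a non-zero element of $\cP$, and $W>0$.
\end{proof}

We define three more path kernels by
\begin{align*}
I^0_t(x,B)&=\EE_x\big[Z_t;\ t<\tau,\ X_{[0,t]}\in B\big],\\
J(x,B)&=\EE_x\big[Z_\tau;\ \tau<\zeta,\ X_{[0,\tau]}\in B\big],\\
j(x,B)&=\EE_x\big[W;\ \tau<\zeta,\ X_{[0,\tau]}\in B\big].
\end{align*}
Since $\Delta(Z_t)>0$ for $t<\tau$ and $W>0$, we have
\begin{equation}\label{eq-ac}
I^0_t\ll q_t,\qquad J\ll j .
\end{equation}

\begin{lemma}\label{lem-renew}\
\begin{enumerate}
\item The restriction of $j$ to $\{|\omega|>s\}$ is $q_s*j$.
\item $q_t(x,D_t)+j(x,\{|\omega|\le t\})\le1$.
\item $I_t=I_t^0+(J*I)_t$.
\item $I_t=\sum_{k\ge0}(J^{*k}*I^0)_t$.
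\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $\{s<\tau<\zeta\}$, equation \eqref{eq-proj} gives
\[
Z_{\tau-}=\frac{Z_sZ'_{\tau'-}}{m(Z_sZ'_{\tau'-})},\qquad Z_\tau=\frac{Z_sZ'_{\tau'}}{m(Z_sZ'_{\tau'})}.
\]
Insert this into the definition of $W$. The first denominator cancels, and we obtain
\[
W=\frac{\Delta(Z_s)\,W'}{m(Z_sZ'_{\tau'})} .
\]
The remaining denominator is the density \eqref{eq-dens} for $\sigma=\tau$. It is strictly positive, because $Z_s$ is invertible. So the Markov property gives the claim.

(b) Fix $k$ and put $h=t/k$. For $s=0,h,\dots,(k-1)h$ let $B_s=\{s<\tau\le s+h,\ \tau<\zeta\}$. On $B_s$ put
\[
W_k=\Delta(Z_s)\,m(Z_s^{-1}Z_\tau)=\frac{\Delta(Z_s)}{m(Z_sZ'_{\tau'})} .
\]
The Markov property and Proposition \ref{prop-q} give
\begin{align*}
\EE_x[W_k;B_s]&\le\EE_x\big[\Delta(Z_s)\,Q_{X_s}(\tau\le h)\big],\\
\EE_x[\Delta(Z_{s+h})]&\le\EE_x\big[\Delta(Z_s)\,Q_{X_s}(\tau>h)\big].
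\end{align*}
Hence $\EE_x[W_k;B_s]\le\EE_x[\Delta(Z_s)]-\EE_x[\Delta(Z_{s+h})]$. Summing over $s$, we get
\[
\EE_x[W_k;\ \tau\le t,\ \tau<\zeta]\le1-q_t(x,D_t).
\]
By Lemma \ref{lem-tau}(c) we have $W_k\to W$, and Fatou's lemma applies.

(c) It suffices to integrate functions $\prod_{i=1}^kf_i(\omega(t_i))$, with $f_i\in C_0(E)$ and $t_1<\dots<t_k=t$, and to evaluate at $a\in M$. Put $H=\prod_if_i(X_{t_i})\,Z_t(a)$. For $s<t$ let $t_l$ be the first of the times that exceeds $s$, and put
\[
G_s=T_{t_l-s}\big(f_lT_{t_{l+1}-t_l}(\cdots f_ka)\big),\qquad H_s=\prod_{i<l}f_i(X_{t_i})\;Z_s\big(G_s(X_s)\big).
\]
Put $H_t=H$. By \eqref{eq-fdd} we have $H_s=\EE_x[H\,|\,\cF_s]$, and this bounded martingale is right-continuous. Optional stopping gives
\[
\EE_x[H]=\EE_x[H;\,t<\tau]+\EE_x[H_\tau;\,\tau\le t].
\]
The first term is the integral against $I^0_t$. Since $H_\tau=0$ on $\{\tau=\zeta\}$, the second is the integral against $(J*I)_t$.

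(d) Iterating (c) gives the first $k$ terms of the series and the remainder $R_k=(J^{*k}*I)_t$, which decreases with $k$. Let $C$ be a compact set containing $x$, and let $D^C$ be the set of paths in $C$. Choose first $h$ and then $\lambda$ so that $n(\varepsilon_C(h)+e^{-\lambda h})\le1/2$. Since $Z_\tau(1)\le n$, we have
\[
\int_{D^C}e^{-\lambda|\omega|}J(y,d\omega)(1)\le n\,\EE_y[e^{-\lambda\tau}]\le\tfrac12\qquad(y\in C).
\]
By positivity, the corresponding integral for $J^{*k}$ is at most $2^{-k}$. As $I_u(y,D_u)(1)\le1$, it follows that $R_k(x,D^C)(1)\le e^{\lambda t}2^{-k}$. Countably many sets $D^C$ cover $D_t$, so the limit of the $R_k$ is zero.
\end{proof}

We can now answer the question of Section \ref{sec-prelim}.

\begin{theorem}\label{thm-fk}
Every hybrid semigroup has property {\rm (FK)}. More precisely, there are a Markov family $(p_t)$ and Borel maps $\Phi_t\colon D_t\to\cP$ such that $I_t(x,d\omega)=\Phi_t(\omega)\,p_t(x,d\omega)$ and
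\begin{equation}\label{eq-mult}
\Phi_{s+t}(\omega\oplus\omega')=\Phi_s(\omega)\Phi_t(\omega')
\end{equation}
almost everywhere for $p_{s+t}(x,\cdot)$, for all $s$, $t$ and $x$. In particular,
\begin{equation}\label{eq-fk}
T_tF(x)=\int_{D_t}\Phi_t(\omega)\big(F(\omega(t))\big)\,p_t(x,d\omega),\qquad F\in A .
\end{equation}
\end{theorem}
\begin{proof}
Put
\[
p_t=\sum_{k\ge0}(j^{*k}*q)_t .
\]
By Lemma \ref{lem-renew}(b) and induction, every partial sum has mass at most one. Since $p_t\ge q_t$, the mass tends to one as $t\to0$.

The term $(j^{*k}*q)_{s+t}$ is an integral over $k$ consecutive pieces with law $j$, followed by one piece with law $q$. Split it according to the number $i$ of the first $k$ pieces that end at a time $\le s$. Let $u$ be the total length of these $i$ pieces. If $i=k$, the last piece has the law $q_{s+t-u}=q_{s-u}*q_t$. If $i<k$, the next piece has the law $j$ restricted to lengths greater than $s-u$, which is $q_{s-u}*j$ by Lemma \ref{lem-renew}(a). In both cases the contribution is
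\[
(j^{*i}*q)_s*(j^{*(k-i)}*q)_t .
\]
Summing over $i$ and $k$ gives $p_{s+t}=p_s*p_t$. So $(p_t)$ is a Markov family.

By \eqref{eq-ac} and Lemma \ref{lem-renew}(d) we have $I_t\ll p_t$. Let $\Phi_t$ be a density, chosen measurably in $x=\omega(0)$. A path in $D_{s+t}$ is the concatenation of a unique pair in $D_s\times D_t$. Hence both sides of \eqref{eq-mult} are densities of $I_{s+t}=I_s*I_t$ with respect to $p_{s+t}=p_s*p_t$, and they agree almost everywhere.
\end{proof}

\begin{remark}
Conversely, let $(p_t)$ be a Markov family, and let $\Phi$ satisfy \eqref{eq-mult} and $\int\Phi_t(\omega)(1)\,p_t(x,d\omega)\le1$. Then \eqref{eq-fk} defines a semigroup of completely positive contractions on the bounded Borel functions from $E$ to $M$. The hybrid semigroups are exactly those semigroups of this form which leave $A$ invariant and are strongly continuous on it.
\end{remark}

The next theorem separates the continuous dynamics from those with jumps.

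\begin{theorem}\label{thm-jump}
Almost surely, $X_\tau\ne X_{\tau-}$ on $\{\tau<\zeta\}$. Consequently {\rm (CT)} implies {\rm (EQ)}. In this case one can take $p_t=q_t$, and then $|\det\Phi_t|=1$ almost everywhere.
\end{theorem}
\begin{proof}
We first show that $X$ is quasi-left-continuous. Let $\sigma_k$ be stopping times increasing to a bounded stopping time $\sigma$, and put $Y=\lim_kX_{\sigma_k}$. For $f,g\in C(E_\partial)$, Lemma \ref{lem-markov}(c) gives
\[
\big|\EE_x\big[g(X_{\sigma_k})\big(f(X_{\sigma_k+h})-f(X_{\sigma_k})\big)\big]\big|\le\|g\|\,\|T_h(f1)-f1\| .
\]
For all but countably many $h>0$, the path is almost surely continuous at $\sigma+h$. Let $k\to\infty$ and then $h\to0$ through such values. We get $\EE_x[g(Y)f(X_\sigma)]=\EE_x[g(Y)f(Y)]$, so $X_\sigma=Y$ almost surely.

For a finite path $\omega$ define the Borel function
\[
\gamma(\omega)=Q_{\omega(|\omega|)}\big\{\omega'\in\Omega:\tau(\omega\oplus\omega')=|\omega|\big\}.
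\]
Let $\sigma$ be a stopping time. Since $\{\tau=\sigma\}\in\cG_\sigma$, Lemma \ref{lem-markov}(c) shows that
\[
1_{\{\tau=\sigma\}}=P_{X_\sigma,\rho_\sigma}\big\{\omega':\tau(X_{[0,\sigma]}\oplus\omega')=\sigma\big\}\qquad\text{on }\{\sigma<\zeta\}.
\]
We always have $P_{X_\sigma,\rho_\sigma}\le nQ_{X_\sigma}$. On $\{\sigma<\tau\}$ the two measures are equivalent, because $\rho_\sigma$ is invertible by Lemma \ref{lem-cone}(c). Therefore, almost surely,
\begin{equation}\label{eq-gamma}
\gamma(X_{[0,\tau]})>0\ \text{ on }\{\tau<\zeta\},\qquad \gamma(X_{[0,\sigma]})=0\ \text{ on }\{\sigma<\tau\}.
\end{equation}

Let $X^-_{[0,u]}$ be the path $X_{[0,u]}$ with its last value replaced by $X_{u-}$. Each coordinate of its constant extension is left-continuous and adapted as a process in $u$. So the random set
\[
\Gamma=\big\{u\in(0,\tau]: X^-_{[0,u]}\in D_u,\ \gamma(X^-_{[0,u]})>0\big\}
\]
is predictable. Suppose that $\tau<\zeta$ and $X_\tau=X_{\tau-}$ with positive probability. By \eqref{eq-gamma}, the set $\Gamma$ is then non-empty with positive probability. The predictable section theorem \cite[IV.85]{dm} yields a predictable time $\sigma$ such that $Q_x(\sigma<\infty)>0$ and $\sigma\in\Gamma$ whenever $\sigma<\infty$.

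On $\{\sigma<\infty\}$, quasi-left-continuity gives $X_{[0,\sigma]}=X^-_{[0,\sigma]}$. Hence $\sigma<\zeta$ and $\gamma(X_{[0,\sigma]})>0$. Lemma \ref{lem-tau}(b), applied to a sequence announcing $\sigma$, excludes $\sigma=\tau$. So $\sigma<\tau$, which contradicts \eqref{eq-gamma}.

Under (CT) we thus have $\tau=\zeta$ almost surely. Then $j=0$, $p_t=q_t$ and $\Phi_t=Z_t/\Delta(Z_t)$. The density of $P_{x,\rho}$ with respect to $q_t(x,\cdot)$ is $\tr(\rho\,\Phi_t(1))$, which is strictly positive by Lemma \ref{lem-cone}(c).
\end{proof}

\begin{corollary}
For every $\cF_{0+}$-measurable function $H\colon\Omega\to\RR$ there is a Borel function $h$ on $E$ such that, for all $x$, $\rho$ and $t$, we have $H\circ\theta_t=h(X_t)$ on $\{t<\zeta\}$, almost surely for $P_{x,\rho}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem-markov}(c) with $\sigma=0$, the $\sigma$-field $\cF_{0+}$ is trivial under $Q_y$. So $H$ is $Q_y$-almost surely equal to a constant $h(y)$. Apply the same lemma at time $t$, and use $P_{y,\rho}\le nQ_y$.
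\end{proof}

For example, the velocity of the classical trajectory, where it exists, is a function of the classical position alone. The quantum state cannot enter it.

\section{Generators}\label{sec-gen}

Under (SD) the two classes can also be seen in the generator. At each fixed point the following formula has the form found by Holevo \cite{holevo}, cf.\ \cite[Theorem 13]{maassen}. We include a direct proof, which needs neither invariance nor moments. Fix a real function $\chi\in C_c^\infty(\RR^d)$ that equals one near $0$.

\begin{theorem}\label{thm-gen}
Assume {\rm (SD)}, let $L$ be the generator, and let $x\in\RR^d$. There exist $b\in\RR^d$, $Y\in M$, a positive semidefinite matrix
\begin{equation}\label{eq-block}
\begin{pmatrix}c&B\\B^*&g\end{pmatrix}\in M_{d+N}(\mathbb C)
\end{equation}
with real $d\times d$ block $c$, and a positive semidefinite matrix $(\nu^{\alpha\beta})_{\alpha,\beta=0}^N$ of Radon measures on $\RR^d\setminus\{0\}$ with
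\[
\int_{|y|\le1}\Big(|y|^2\nu^{00}(dy)+\sum_{\alpha\ge1}\nu^{\alpha\alpha}(dy)\Big)<\infty ,
\]
such that, for all $F\in C_c^\infty(\RR^d,M)$,
\begin{align*}
LF(x)={}&\tfrac12\sum_{k,l}c_{kl}\partial_k\partial_lF+\sum_k\big(b_k\partial_kF+B_k^*\partial_kF+\partial_kF\,B_k\big)\\
&+\sum_{\alpha,\beta\ge1}g_{\alpha\beta}V_\alpha^*FV_\beta+Y^*F+FY\\
&+\sum_{\alpha,\beta\ge0}\int V_\alpha^*\big(F(x+y)-\chi(y)S^{\alpha\beta}(y)\big)V_\beta\;\nu^{\alpha\beta}(dy).
\end{align*}
Here $F$ and its derivatives are evaluated at $x$, and $B_k=\sum_{\beta\ge1}B_{k\beta}V_\beta$. The compensators are $S^{00}(y)=F+y\cdot\nabla F$, and $S^{\alpha0}=S^{0\alpha}=F$, $S^{\alpha\beta}=0$ for $\alpha,\beta\ge1$.
\end{theorem}
\begin{proof}
We may take $x=0$. The coefficients $\kappa_t^{\alpha\beta}$ of $K_t(0,\cdot)$ form a positive semidefinite matrix of measures. For $f\in C_c^\infty(\RR^d)$, the coefficients of the map $a\mapsto L(fa)(0)$ are
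\[
\ell^{\alpha\beta}(f)=\lim_{t\to0}t^{-1}\big(\kappa_t^{\alpha\beta}(f)-\delta_{\alpha0}\delta_{\beta0}f(0)\big).
\]
A family of positive semidefinite matrices of measures that converges on test functions converges vaguely to another such matrix. So $t^{-1}\kappa_t$ converges to some $\nu$ on $\RR^d\setminus\{0\}$. For the same reason
\[
t^{-1}\begin{pmatrix}y_ky_l\,\kappa_t^{00}&y_k\,\kappa_t^{0\beta}\\ y_l\,\kappa_t^{\alpha0}&\kappa_t^{\alpha\beta}\end{pmatrix}_{k,l\le d;\ \alpha,\beta\ge1}
\]
converges on all of $\RR^d$ to some $\mu$. Let \eqref{eq-block} be the matrix $\mu(\{0\})$. Away from $0$, the entries of $\mu$ are the same multiples of the entries of $\nu$. This gives the integrability condition, and it shows that $y_k\nu^{0\beta}$ is finite near $0$.

By Taylor's formula we can write
\[
f=f(0)\chi+\sum_ky_kf_k=\chi\,\big(f(0)+y\cdot\nabla f(0)\big)+\sum_{k,l}y_ky_lf_{kl}
\]
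with test functions satisfying $f_k(0)=\partial_kf(0)$ and $f_{kl}(0)=\frac12\partial_k\partial_lf(0)$. For $\alpha,\beta\ge1$ we obtain
\begin{align*}
\ell^{\alpha\beta}(f)&=g_{\alpha\beta}f(0)+\int f\,d\nu^{\alpha\beta},\\
\ell^{0\beta}(f)&=\ell^{0\beta}(\chi)f(0)+\sum_kB_{k\beta}\partial_kf(0)+\int\big(f-f(0)\chi\big)\,d\nu^{0\beta},\\
\ell^{00}(f)&=\ell^{00}(\chi)f(0)+\sum_k\ell^{00}(y_k\chi)\partial_kf(0)+\tfrac12\sum_{k,l}c_{kl}\partial_k\partial_lf(0)\\
&\quad+\int\big(f-\chi\,(f(0)+y\cdot\nabla f(0))\big)\,d\nu^{00},
\end{align*}
and $\ell^{\beta0}(f)=\overline{\ell^{0\beta}(\bar f)}$. Put $b_k=\ell^{00}(y_k\chi)$ and $Y=\frac12\ell^{00}(\chi)1+\sum_{\beta\ge1}\ell^{0\beta}(\chi)V_\beta$. This proves the formula for $F=fa$, and these functions span $C_c^\infty(\RR^d,M)$.
\end{proof}

\begin{remark}
The diffusion matrix $c$ has scalar entries, so it does not depend on the quantum state. Positivity of \eqref{eq-block} implies that the range of $B$ lies in that of $c$ and that $g\ge B^*c^{-1}B$, with the generalized inverse. This is the trade-off between decoherence and diffusion from \cite{ossw1,ossw2}. It holds for the local part of the generator, whatever the jumps are.
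\end{remark}

\section{Examples}\label{sec-ex}

We illustrate the construction and show that its hypotheses are needed. In all examples $E=\RR$. We write $\sigma_z=\operatorname{diag}(1,-1)$, and $w$ is a standard Brownian motion. The counter-examples are located as follows.

\begin{center}
\begin{tabular}{rl}
(CT) $\nRightarrow$ (SD)~: & \ref{ex-local}\\
(FK) $\nRightarrow$ (EQ), \ (SD) $\nRightarrow$ (EQ)~: & \ref{ex-click}\\
(EQ) $\nRightarrow$ (CT)~: & \ref{ex-click}\\
(FK) fails under weaker hypotheses~: & \ref{ex-centre}
\end{tabular}
\end{center}

\subsection{Continuous measurement of a qubit}\label{ex-meas}

Let $U_t=\exp(\sigma_zw_t/2-t/4)$ and
\[
T_tF(x)=\EE[U_tF(x+w_t)U_t].
\]
Under $Q_x$ the path is a Brownian motion whose drift is $+1$ or $-1$ with equal probabilities. Given $\cF_s$, the expected drift is $\tanh(X_s-x)$. This depends on the starting point, so the $Q_x$ are not a Markov family.

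Since $\det U_t=e^{-t/2}$, our construction gives for $p_t=q_t$ the Wiener measure multiplied by $e^{-t/2}$. In Theorem \ref{thm-gen}, with $V_1=\sigma_z$, we have $c=1$, $B_{11}=1/2$ and $g_{11}=1/4$. So the trade-off is an equality.

\subsection{Decoherence at a single point}\label{ex-local}

Let $l_t$ be the local time of $x+w$ at $0$. Put $\Lambda(a)=\sigma_za\sigma_z-a$ and
\[
T_tF(x)=\EE\big[e^{l_t\Lambda}\big(F(x+w_t)\big)\big].
\]
The diagonal entries of $F$ follow the heat semigroup. The other entries follow the Feller semigroup of Brownian motion killed at the rate $2\,dl_t$. So $T$ is a hybrid semigroup with (CT).

If $F$ is a non-zero off-diagonal constant near $0$, then $T_tF(0)-F(0)$ is of exact order $\sqrt t$. Hence (SD) fails, and there is no decoherence rate at $0$. Theorems \ref{thm-fk} and \ref{thm-jump} still apply.

\subsection{A detector}\label{ex-click}

Let $P\in M_2$ be a projection of rank one, and let
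\[
LF(x)=PF(x+1)P-\tfrac12\big(PF(x)+F(x)P\big).
\]
In the state supported by $P$ the classical variable is a Poisson process of rate one. In the orthogonal state it never moves. So (EQ) fails, although (SD) holds.

Here $\tau$ is the time of the first jump. The measure $q_t$ gives the mass $e^{-t/2}$ to the constant path, and under $j$ the jump time has the density $\frac12e^{-u/2}$. Thus $(p_t)$ is the Poisson process of rate $1/2$.

On the other hand, the generator $LF(x)=v^*F(x+1)v-F(x)$ with unitary $v$ has (EQ) but not (CT).

\subsection{A quantum system with a centre}\label{ex-centre}

Replace $M$ by $\mathbb C^2$, and let
\[
T_t(f_+,f_-)(x)=\big(f_+(x+t),f_-(x-t)\big).
\]
This is a strongly continuous semigroup of completely positive contractions.

\begin{proposition}
No Markov family dominates the laws of its classical trajectories.
\end{proposition}
\begin{proof}
Suppose that $(p_t)$ does. Let $a_t^\pm(x)$ be the $p_t(x,\cdot)$-measure of the path $s\mapsto x\pm s$. Then $a_t^\pm(x)>0$, and $a_t^+(x)+a_t^-(x)\le1$ for $t>0$. Moreover,
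\[
a^\pm_{s+t}(x)=a^\pm_s(x)\,a^\pm_t(x\pm s).
\]
So $u(t)=a_t^+(0)$ is positive and non-increasing, and $a^+_t(x)=u(x+t)/u(x)$ for $x\ge0$. Therefore $a_t^+(x)\to1$ as $t\to0$, for all but countably many $x\in(0,1)$. Starting from $1$, we get the same for $a^-_t(x)$. This is a contradiction.
\end{proof}

The same trajectories arise on $C_0(\RR,M_2)$ from the semigroup
\[
T_tF(x)=\operatorname{diag}\big(F_{11}(x+t),F_{22}(x-t)\big),\qquad t>0,
\]
which is strongly continuous except at $t=0$. So Theorem \ref{thm-fk} needs both that $M$ is a factor and that $T$ is continuous at zero.

\begin{thebibliography}{99}

\bibitem{barchielli}
Barchielli, A.: Markovian dynamics for a quantum/classical system and quantum trajectories, {\em J. Phys. A} {\bf 57} (2024) 315301.

\bibitem{bh}
Barchielli, A., Holevo, A. S.: Constructing quantum measurement processes via classical stochastic calculus, {\em Stochastic Process. Appl.} {\bf 58} (1995) 293--317.

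\bibitem{bhl}
Barchielli, A., Holevo, A. S., Lupieri, G.: An analogue of Hunt's representation theorem in quantum probability, {\em J. Theoret. Probab.} {\bf 6} (1993) 231--265.

\bibitem{bw}
Barchielli, A., Werner, R. F.: Hybrid quantum-classical systems: quasi-free Markovian dynamics, arXiv:2307.02611.

\bibitem{blanchard}
Blanchard, Ph., Jadczyk, A.: Event-enhanced quantum theory and piecewise deterministic dynamics, {\em Ann. Physik} {\bf 4} (1995) 583--599.

\bibitem{bg}
Blumenthal, R. M., Getoor, R. K.: {\em Markov Processes and Potential Theory}, Academic Press, New York, 1968.

\bibitem{courrege}
Courr\`ege, Ph.: Sur la forme int\'egro-diff\'erentielle des op\'erateurs de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum, {\em S\'eminaire Brelot-Choquet-Deny} {\bf 10} (1965/66), expos\'e 2.

\bibitem{davies}
Davies, E. B.: {\em Quantum Theory of Open Systems}, Academic Press, London, 1976.

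\bibitem{dm}
Dellacherie, C., Meyer, P.-A.: {\em Probabilities and Potential}, Vols.\ A and B, North-Holland, Amsterdam, 1978 and 1982.

\bibitem{diosi}
Di\'osi, L.: Hybrid completely positive Markovian quantum-classical dynamics, {\em Phys. Rev. A} {\bf 107} (2023) 062206.

\bibitem{gks}
Gorini, V., Kossakowski, A., Sudarshan, E. C. G.: Completely positive dynamical semigroups of $N$-level systems, {\em J. Math. Phys.} {\bf 17} (1976) 821--825.

\bibitem{holevo}
Holevo, A. S.: Conditionally positive definite functions in quantum probability, in {\em Proceedings of the International Congress of Mathematicians (Berkeley, 1986)}, Amer. Math. Soc., 1987, 1011--1020.

\bibitem{inw}
Ikeda, N., Nagasawa, M., Watanabe, S.: A construction of Markov processes by piecing out, {\em Proc. Japan Acad.} {\bf 42} (1966) 370--375.

\bibitem{lindblad}
Lindblad, G.: On the generators of quantum dynamical semigroups, {\em Comm. Math. Phys.} {\bf 48} (1976) 119--130.

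\bibitem{maassen}
Maassen, H.: Continuous observation of quantum systems, arXiv:2607.01158.

\bibitem{olkiewicz}
Olkiewicz, R.: Dynamical semigroups for interacting quantum and classical systems, {\em J. Math. Phys.} {\bf 40} (1999) 1300--1316.

\bibitem{ossw1}
Oppenheim, J., Sparaciari, C., \v{S}oda, B., Weller-Davies, Z.: The two classes of hybrid classical-quantum dynamics, arXiv:2203.01332.

\bibitem{ossw2}
Oppenheim, J., Sparaciari, C., \v{S}oda, B., Weller-Davies, Z.: Gravitationally induced decoherence vs space-time diffusion: testing the quantum nature of gravity, {\em Nature Commun.} {\bf 14} (2023) 7910.

\bibitem{pinsky}
Pinsky, M. A.: Multiplicative operator functionals and their asymptotic properties, in {\em Advances in Probability and Related Topics}, Vol.\ 3, Dekker, New York, 1974, 1--100.

\bibitem{wolf}
Wolf, M. M., Cirac, J. I.: Dividing quantum channels, {\em Comm. Math. Phys.} {\bf 279} (2008) 147--168.

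\end{thebibliography}

\end{document}
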